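\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\spn}{\operatorname{span}}


\begin{document}

\title[The number of cubature nodes on the square]
{On the number of cubature nodes for two variable Jacobi and
Bernstein-Szeg\H{o} measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cubature formula of degree $n$ for Lebesgue measure on the square is shown
to need at least $\frac5{39}n^2-O(n^{3/2})$ nodes. Hence M\"oller's lower
bound, whose leading term is $\frac18n^2$, is not sharp even asymptotically.
In a family of weights containing all products of Jacobi weights, the leading
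term $\frac18n^2$ is attained precisely by the Bernstein-Szeg\H{o} measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finite measure on $[-1,1]^2$ whose density is positive almost
everywhere, and write $\Pi_n$ for the real polynomials of total degree at most
$n$. A cubature formula of degree $n$ is an identity
\begin{equation}\label{cub}
\int f\,d\mu=\sum_{k=1}^N\lambda_kf(x_k,y_k),\qquad f\in\Pi_n .
\end{equation}
We denote by $N_n(\mu)$ the least possible $N$ when the $\lambda_k$ are real
and the nodes lie in $\R^2$. The least $N$ when the $\lambda_k$ are positive
and the nodes lie in the square is denoted by $N_n^+(\mu)$. In one variable
these numbers are given by Gauss quadrature. Finding them in two variables is
one of the oldest motives for the study of bivariate orthogonal polynomials,
see \cite{St,CMS}.

A nonzero polynomial of degree at most $n/2$ cannot vanish at all the nodes,
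since its square has a positive integral. Therefore
\begin{equation}\label{trivial}
N_n^+(\mu)\ge N_n(\mu)\ge\dim\Pi_{\lfloor n/2\rfloor}\ge\frac{n^2}8 .
\end{equation}
For centrally symmetric measures M\"oller \cite{M} sharpened this to
\begin{equation}\label{moller}
N_{2m-1}(\mu)\ge\frac{m(m+1)}2+\Big\lfloor\frac m2\Big\rfloor ,
\end{equation}
which has the same leading term. The bound \eqref{moller} is attained in
infinitely many degrees by the product Chebyshev weight \cite{MP} and by
certain weights singular along the diagonals of the square \cite{X1}. For
Lebesgue measure it is attained in the odd degrees up to $11$, while the
smallest known formulas of degrees $13$ to $19$ exceed it; see the table in
\cite{RS} and the survey \cite{X2}. To our knowledge it has not been decided
whether it is attained infinitely often, and the leading term $n^2/8$ has not
been improved. More is known in the presence of rotational symmetry. We refer
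to \cite{VC} for nonattainment of \eqref{moller} for circularly symmetric
integrals, and to \cite{Y,CY} for lower bounds on spheres.

Delgado, Geronimo, Iliev and Xu \cite{DGIX} introduced a class of two variable
Bernstein-Szeg\H{o} measures whose recurrence coefficients in the total degree
ordering agree with those of the Chebyshev measure outside a block of fixed
size. They are built from polynomials
\begin{equation}\label{h}
h(z,y)=\sum_{i=0}^Mh_i(y)z^i,\qquad h_0=1,\quad \deg h_i\le i,
\end{equation}
with real coefficients and no zeros for $|z|\le1$, $-1\le y\le1$. (The degree
condition in \eqref{h} is the weaker of the two considered there.) The theory
in the lexicographical ordering was developed further in \cite{GI}, and
Bernstein-Szeg\H{o} polynomials were used for cubature of symmetric functions
in \cite{vDE}. With $x=\frac12(z+1/z)$ and $|z|=1$, consider the family
\begin{equation}\label{family}
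d\mu=\frac{(1-x)^{\alpha_1}(1+x)^{\beta_1}(1-y)^{\alpha_2}(1+y)^{\beta_2}}
{|h(z,y)|^2}\,dx\,dy,\qquad \alpha_i,\beta_i>-1 .
\end{equation}
We call $\mu$ a Bernstein-Szeg\H{o} measure if all four exponents lie in
$\frac12+\mathbb Z$. The measures of \cite{DGIX} have all exponents equal to
$\frac12$. Lebesgue measure has $h=1$ and all exponents equal to $0$.

In this article we show that the Bernstein-Szeg\H{o} property decides whether
\eqref{trivial} is asymptotically sharp. If $\mu$ in \eqref{family} is a
Bernstein-Szeg\H{o} measure, then $N_n^+(\mu)=\frac18n^2+O(n)$. For every other
member of the family, and in particular for Lebesgue measure,
\begin{equation}\label{main}
N_n(\mu)\ge\frac5{39}\,n^2-O(n^{3/2}).
\end{equation}
We do not determine the best constant in \eqref{main}. A count of the unknowns
in \eqref{cub} suggests that it is $\frac16$.

The proof of \eqref{main} starts, as do the characterizations of minimal
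formulas in \cite{M,Sch}, from the ideal of the nodes and the Hankel structure
of the error. It then uses a sign rather than a rank. If there are too few
nodes, three polynomials of the ideal satisfy an approximate linear relation
with coefficients $1$, $\sqrt{x^2-1}$ and $\sqrt{y^2-1}$. This relation forces
two quadratic expressions to be equal, and we show that they have opposite
signs. The signs come from the Marchenko form of the scattering theory of
orthogonal polynomials \cite{GC}. The argument is similar in spirit to the use
of positivity for Nikishin systems \cite{N}.

Section 2 contains the one variable inequalities, and the lower bound is
proved in Section 3. In Section 4 we construct formulas for the
Bernstein-Szeg\H{o} measures and obtain the characterization stated above.
Section 5 is devoted to examples, among them the cube in any dimension.

\section{One variable Jacobi measures}

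Fix $-\frac12\le\alpha,\beta\le\frac12$. Let $p_a$, $a\ge0$, be the orthonormal
polynomials for $\omega(x)=(1-x)^\alpha(1+x)^\beta$ on $[-1,1]$, and let
$(\cdot,\cdot)$ be the corresponding inner product. We say that $\omega$ is of
Chebyshev type if $|\alpha|=|\beta|=\frac12$. For $|z|<1$ put
$$x=\tfrac12(z+1/z),\qquad \xi=1/z-z=2\sqrt{x^2-1}=2x-x^{-1}-\cdots .$$
If $f$ is a Laurent series at $x=\infty$, we write $f_+$ for its polynomial
part and $f_-=f-f_+$. The operator
$$Tf=(\xi f)_+$$
maps real polynomials to real polynomials and raises the degree by one.

Let $H$ be the space of functions in the Hardy space $H^2$ of the disk with
real Taylor coefficients, and let $H_l=z^lH$. The symbol $\int_\T$ denotes the
mean over the unit circle. The Szeg\H{o} function
$$D(z)=2^{-(\alpha+\beta+1)/2}(1-z)^{\alpha+1/2}(1+z)^{\beta+1/2}$$
is bounded, and $|D(e^{i\theta})|^2=\omega(\cos\theta)|\sin\theta|$. Define
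$$Q_a(x)=\int_{-1}^1\frac{p_a(t)\omega(t)}{x-t}\,dt,\qquad
\varphi_a(z)=\frac{\xi\,Q_a(x)}{\sqrt{8\pi}\,D(z)} .$$
The function $\varphi_a$ has a zero of order exactly $a$ at $z=0$, and it is
continuous on the closed disk away from $\pm1$. Near $z=1$ the function $Q_a$
is $O(|1-z|^{2\alpha})$, $O(|\log|1-z||)$ or $O(1)$ according as $\alpha<0$,
$\alpha=0$ or $\alpha>0$, and similarly near $z=-1$; see \cite[\S4.62]{Sz}.
Thus $\varphi_a$ grows at most logarithmically, and
$\varphi_a\in H_a\setminus H_{a+1}$.

With $S=D/\overline D$ on the circle, we consider three real symmetric forms
on $H$:
$$\langle f,g\rangle=\int_\T\overline f g,\qquad F(f,g)=\int_\T Sfg,\qquad
\Gamma(f,g)=\langle f,g\rangle+F(f,g).$$
Since $\xi$ is purely imaginary on the circle, for $f,g\in H_1$ we have
\begin{equation}\label{xi}
\langle\xi f,g\rangle=-\langle f,\xi g\rangle,\qquad F(\xi f,g)=F(f,\xi g).
\end{equation}

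\begin{lem}\label{gamma}
\begin{enumerate}
\item[(i)] $\Gamma(\varphi_a,f)=0$ for $f\in H_{a+1}$, and
$\Gamma(\varphi_a,\varphi_b)=\delta_{ab}$. Moreover
$\Gamma(\varphi_a,\xi\varphi_b)=(Tp_a,p_b)$ for $b\ge1$.
\item[(ii)] If $f\in H_1$ and $f\ne0$, then $0\le F(f,f)<\langle f,f\rangle$.
The first inequality is strict unless $\omega$ is of Chebyshev type.
\end{enumerate}
\end{lem}

\begin{proof}
When $z$ tends to $e^{i\theta}$, $0<\theta<\pi$, the point $x$ tends to
$\cos\theta$ from the lower half plane. In the limit $\xi=-2i\sin\theta$ and
$\Im Q_a=\pi p_a\omega$. Hence $2\Re(D\varphi_a)=\sqrt{2\pi}\,p_a|D|^2$ on the
circle. Dividing by $\overline D$ gives
$\overline{\varphi_a}+S\varphi_a=\sqrt{2\pi}\,p_aD$, so that
$$\Gamma(\varphi_a,f)=\sqrt{2\pi}\int_\T p_aDf .$$
The lowest power of $z$ in $p_a(x)$ is $z^{-a}$, so this vanishes for
$f\in H_{a+1}$. For $f=\varphi_b$ and $f=\xi\varphi_b$ it equals
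$\frac12\int_\T g\,\xi Q_b$, with $g=p_a$ and $g=\xi p_a$ respectively. Since
$dx=-\frac12\xi\,dz/z$, this number is the coefficient of $x^{-1}$ in the
expansion of $gQ_b$ at infinity, which is $(g_+,p_b)$. This proves (i).

For $0<\theta<\pi$ we have
$S(e^{i\theta})=\exp i\big[(\alpha+\beta+1)\theta-(\alpha+\frac12)\pi\big]$, and
$S(\bar z)=\overline{S(z)}$. Therefore
$$\int_\T Sz^j=\frac{\cos\pi\alpha+(-1)^j\cos\pi\beta}{\pi(j+\alpha+\beta+1)},
\qquad j\ge1 .$$
If $f\in H_1$ is analytic on the closed disk, it follows that
$$F(f,f)=\frac1\pi\int_0^1\big(f(t)^2\cos\pi\alpha+f(-t)^2\cos\pi\beta\big)
\,t^{\alpha+\beta}\,dt .$$
For general $f\in H_1$ we apply this to $f(rz)$ and let $r\to1$. By Fatou's
lemma $F(f,f)$ is at least the integral on the right. Both cosines are
nonnegative, and they both vanish only when $\omega$ is of Chebyshev type. This
gives the assertions about the first inequality.

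Finally, $F(f,f)\le\langle f,f\rangle$ because $|S|=1$. Equality forces
$Sf^2=|f|^2$, that is $(Df)^2=|Df|^2$, on the circle. Then $Df\in H_1$ has real
boundary values, and so $f=0$.
\end{proof}

Now fix integers $1\le l<m$ and set
$$W_j=\spn\{p_{l+j},\dots,p_{m-j}\},\qquad j\ge0 .$$
Let $A:W_0\to W_0$ be $T$ followed by the orthogonal projection onto $W_0$, let
$A^t$ be its transpose, and put
\begin{equation}\label{Delta}
\Delta(u,u')=(Au,Au')-(A^tu,A^tu').
\end{equation}

\begin{prp}\label{sign}
\begin{enumerate}
\item[(i)] $\Delta(u,u)\le0$ for $u\in W_1$.
\item[(ii)] If $u\in W_1$ and $Au=A^tu$, then $u=0$.
\item[(iii)] If $\omega$ is not of Chebyshev type, there is a subspace of
codimension at most $4$ in $W_3$ on which
$\Delta\big(u,(x^2-1)u\big)<0$ for $u\ne0$.
\end{enumerate}
\end{prp}

\begin{proof}
For $u=\sum u_ap_a$ write $\widehat u=\sum u_a\varphi_a$, so that
$\Gamma(\widehat u,\widehat{u'})=(u,u')$. To $u\in W_1$ we attach the functions
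$$k=\xi\widehat u,\qquad e_1=k+\widehat{Au},\qquad e_2=k-\widehat{A^tu},$$
all of which lie in $H_l$. By Lemma~\ref{gamma}(i), for $l\le b\le m$,
$$\Gamma(\widehat{Au},\varphi_b)=\Gamma(\widehat u,\xi\varphi_b),\qquad
\Gamma(\widehat{A^tu},\varphi_b)=\Gamma(k,\varphi_b).$$
Since $H_l=\spn\{\varphi_l,\dots,\varphi_m\}+H_{m+1}$, the second equation shows
that $e_2\in H_{m+1}$. We claim that
\begin{equation}\label{e}
\Gamma(e_1,f)=2F(k,f)\quad(f\in H_l),\qquad
\Gamma(e_2,f)=2F(k,f)\quad(f\in H_{m+1}).
\end{equation}
Indeed, by \eqref{xi},
$$\Gamma(\widehat u,\xi f)=F(k,f)-\langle k,f\rangle,\qquad f\in H_l .$$
The left side equals $\Gamma(\widehat{Au},f)$. We have just seen this for
$f=\varphi_b$, and for $f\in H_{m+1}$ both expressions vanish, because
$\xi f\in H_m$ and $\deg u<m$. Adding $\Gamma(k,f)$ gives the first equation in
\eqref{e}. For $f\in H_{m+1}$ the same computation gives
$\langle k,f\rangle=F(k,f)$, and $\Gamma(e_2,f)=\Gamma(k,f)$. This gives the
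second.

Let $k',e_1',e_2'$ be attached to another element $u'\in W_1$. By \eqref{e},
$$(Au,Au')=\Gamma(e_1-k,e_1'-k')=\Gamma(e_1,e_1')-4F(k,k')+\Gamma(k,k').$$
As $H_{m+1}$ is $\Gamma$-orthogonal to $\varphi_l,\dots,\varphi_m$, we also have
$(A^tu,A^tu')=\Gamma(k,k')-\Gamma(e_2,e_2')$. Hence
\begin{equation}\label{identity}
\Delta(u,u')=-4F(k,k')+\Gamma(e_1,e_1')+\Gamma(e_2,e_2').
\end{equation}

By Lemma~\ref{gamma}(ii) we have $\Gamma\ge2F\ge0$ on $H_1$. Together with
\eqref{e} this yields
\begin{equation}\label{ebound}
\Gamma(e_i,e_i)=4F(k,e_i)-\Gamma(e_i,e_i)\le4F(k,e_i)-2F(e_i,e_i)\le2F(k,k).
\end{equation}
Part (i) follows from \eqref{identity} and \eqref{ebound}.

If $Au=A^tu$, then $e_1+e_2=2k$. Now $\Gamma(e_1,k)=2F(k,k)$ and
$\Gamma(e_2,k)=\Gamma(e_2,e_2)\le2F(k,k)$. Thus $2\Gamma(k,k)\le4F(k,k)$, that
is $\langle k,k\rangle\le F(k,k)$. Lemma~\ref{gamma}(ii) gives $k=0$, which
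proves (ii).

For (iii), take the subspace of those $u\in W_3$ for which $e_1\in H_{l+2}$ and
$e_2\in H_{m+3}$. These are four linear conditions. Let
$u'=\xi^2u=4(x^2-1)u\in W_1$. For $a\ge1$ the functions $Q_a$ satisfy the same
three term recurrence as the $p_a$, so $k'=\xi^2k$. We apply \eqref{e} first to
$u'$ with $f=e_i$, and then to $u$ with $f=\xi^2e_i$, which the four conditions
permit. This gives
$$\Gamma(e_i,e_i')=2F(\xi^2k,e_i)=2F(k,\xi^2e_i)=\Gamma(e_i,\xi^2e_i)
=F(\xi e_i,\xi e_i)-\langle\xi e_i,\xi e_i\rangle\le0 .$$
By \eqref{identity}, $\Delta(u,u')\le-4F(\xi k,\xi k)$. This is negative for
$u\ne0$ by Lemma~\ref{gamma}(ii).
\end{proof}

\section{A lower bound in two variables}

Let $d\mu_0=\omega_1(x)\omega_2(y)\,dx\,dy$, where $\omega_1$ and $\omega_2$ are
weights as in Section 2 and $\omega_1$ is not of Chebyshev type. In this
section $(\cdot,\cdot)$ is the inner product of $L^2(\mu_0)$, with orthonormal
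basis $p_a(x)\tilde p_b(y)$. We write $T_x$ and $T_y$ for the operator $T$
acting in $x$ and in $y$.

Let $n$ be large and $q=\lfloor\sqrt n\rfloor$. Choose $\sigma\ge3q$ and
$\tau\ge q$ with $2\sigma+\tau\le n$, and put
$$s=\lfloor\sigma/q\rfloor-2,\qquad r=s+\lfloor\tau/q\rfloor .$$
Divide the pairs $(a,b)$ of nonnegative integers into cells, the pair $(a,b)$
belonging to the cell $(i,j)=(\lfloor a/q\rfloor,\lfloor b/q\rfloor)$. Let
\begin{align*}
\Lambda_-&=\text{the union of the cells with } i+j\le s,\\
\Lambda_+&=\text{the union of the cells with } i\le s,\ j\le s,\ i+j\le r .
\end{align*}
Both sets are closed under decreasing $a$ or $b$. Hence
$$\cP_\pm=\spn\{x^ay^b:(a,b)\in\Lambda_\pm\}
=\spn\{p_a(x)\tilde p_b(y):(a,b)\in\Lambda_\pm\}.$$
The degrees in these spaces satisfy
\begin{equation}\label{degrees}
a+b<\sigma\ \text{ on }\Lambda_-,\qquad
a+b<\sigma+\tau,\quad a<\sigma,\quad b<\sigma\ \text{ on }\Lambda_+ .
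\end{equation}
In particular $\cP_-\cP_+\subset\Pi_n$.

Let $V=\cP_+\ominus\cP_-$, and let $A,B:V\to V$ be $T_x,T_y$ followed by the
orthogonal projection onto $V$. Each nonempty row ($b$ fixed) of
$\Lambda_+\setminus\Lambda_-$ is an interval $l\le a\le m$, where $l$ and $m+1$
are positive multiples of $q$ depending only on $\lfloor b/q\rfloor$. The
operator $A$ acts on each row separately, as the operator of Section 2 for
$\omega_1$. The same holds for $B$, the columns, and $\omega_2$. Let $\Delta_A$
and $\Delta_B$ be the forms on $V$ defined from $A$ and $B$ as in
\eqref{Delta}.

Suppose now that $I$ is an ideal of $\R[x,y]$ such that
\begin{equation}\label{ideal}
\int f\,d\mu_0=0\qquad\text{for all } f\in I\cap\Pi_n ,
\end{equation}
and put $U=I\cap\cP_+$. Since $U\cP_-\subset I\cap\Pi_n$, we have $U\subset V$.
We call $(u,v,w)\in U^3$ a relation if
\begin{equation}\label{relation}
T_xu\in\cP_+,\qquad T_yv\in\cP_+,\qquad Au=Bv+w .
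\end{equation}

\begin{lem}\label{two}
If $(u,v,w)$ and $(u',v',w')$ are relations, then
$$A^tu=B^tv+w\qquad\text{and}\qquad\Delta_A(u,u')=\Delta_B(v,v').$$
\end{lem}

\begin{proof}
By \eqref{ideal} there is a linear functional $L$ on $\R[x,y]$ which vanishes
on $I$ and agrees with integration against $\mu_0$ on $\Pi_n$. Put
$\varepsilon(f)=L(f)-\int f\,d\mu_0$. Then $\varepsilon$ vanishes on $\Pi_n$, and
\begin{equation}\label{eps}
\varepsilon(fg)=-(f,g)\qquad\text{for } f\in I,\ g\in\R[x,y].
\end{equation}

Let $f=x^ay^b$ and $g=x^{a'}y^{b'}$ be monomials in $\cP_+$. Expanding in $x$,
we have
$$(T_xf)\,g-f\,T_xg=f\,(\xi g)_--(\xi f)_-\,g .$$
This polynomial has degree less than $\max(a,a')$ in $x$. Its total degree is
therefore less than $\max(a,a')+b+b'$, which is less than $2\sigma+\tau\le n$ by
\eqref{degrees}. Hence $\varepsilon((T_xf)g)=\varepsilon(f\,T_xg)$ for all
$f,g\in\cP_+$.

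Since $T_xu-Au\in\cP_-$ and $\cP_-\cP_+\subset\Pi_n$, we obtain for $g\in V$
$$\varepsilon\big((Au)g\big)=\varepsilon\big((T_xu)g\big)=\varepsilon(u\,T_xg)
=-(u,T_xg)=-(A^tu,g).$$
In the same way $\varepsilon((Bv)g)=-(B^tv,g)$, while $\varepsilon(wg)=-(w,g)$.
Multiplying $Au=Bv+w$ by $g$ and applying $\varepsilon$ proves the first
assertion.

Next we compute $\varepsilon((Bv)w')$ by the formula just found and also by
\eqref{eps}. This gives $(B^tv,w')=(Bv,w')$, and likewise $(B^tv',w)=(Bv',w)$.
Consequently
$$\Delta_A(u,u')=(Bv+w,Bv'+w')-(B^tv+w,B^tv'+w')=\Delta_B(v,v').\qedhere$$
\end{proof}

\begin{prp}\label{third}
There is an absolute constant $C$ such that
$$3\dim U\le\dim V+Cn^{3/2}.$$
\end{prp}

\begin{proof}
Put $P=x^2-1$. We impose the following linear conditions on $(u,v,w)\in U^3$.
\begin{enumerate}
\item[(a)] The coefficients of $p_a(x)\tilde p_b(y)$ in $u$, $v$ and $w$ vanish
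unless the residues of both $a$ and $b$ modulo $q$ lie in $\{3,\dots,q-4\}$.
\item[(b)] $Au=Bv+w$.
\item[(c)] The polynomial $E=T_xu-T_yv-w$, which lies in $\cP_-$ by (a) and (b),
satisfies $PE\in\cP_-$.
\item[(d)] Each row of $u$ lies in the subspace given by
Proposition~\ref{sign}(iii).
\end{enumerate}
There are $O(n^2/q)$ conditions in (a) and $\dim V$ conditions in (b). In (c)
there are two for each row of $\Lambda_-$, and in (d) at most four for each row.
The total is $\dim V+O(n^{3/2})$. It therefore suffices to show that the only
solution is $u=v=w=0$.

By (a) and (b), a solution $(u,v,w)$ is a relation. We check that $(Pu,Pv,Pw)$
is one too. Multiplication by $P$ changes the index $a$ by at most two. By (a)
the three polynomials thus belong to $U$, and $T_x(Pu)$ and $T_y(Pv)$ belong to
$\cP_+$. Further,
$$T_x(Pu)-T_y(Pv)-Pw=PE+\big(P\,(\xi u)_-\big)_+ .$$
The last term has degree at most one in $x$ and degree less than $(s+1)q$ in
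$y$, so it lies in $\cP_-$. By (c) the whole right side lies in $\cP_-$.
Projecting onto $V$ gives $A(Pu)=B(Pv)+Pw$. Lemma~\ref{two} now shows that
\begin{equation}\label{clash}
\Delta_A(u,Pu)=\Delta_B(v,Pv).
\end{equation}

The left side of \eqref{clash} is a sum over the rows. By (d) it is negative
unless $u=0$.

For the right side write $v=\sum_ap_a(x)v_a(y)$. All columns with
$\lfloor a/q\rfloor=i$ are the same interval, and so they have the same one
variable form, which we denote by $\Delta_i$. By (a), multiplication by $P$ does
not move any term of $v$ out of its cell. Hence
$$\Delta_B(v,Pv)=\sum_i\ \sum_{\lfloor a/q\rfloor=\lfloor a'/q\rfloor=i}
P_{aa'}\,\Delta_i(v_a,v_{a'}),\qquad
P_{aa'}=\int_{-1}^1Pp_ap_{a'}\,\omega_1\,dx .$$
The matrix $(P_{aa'})$ is negative semidefinite because $P\le0$ on $[-1,1]$. The
matrix $(\Delta_i(v_a,v_{a'}))$ is negative semidefinite by
Proposition~\ref{sign}(i). The trace of the product of two such matrices is
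nonnegative, so $\Delta_B(v,Pv)\ge0$.

It follows that $u=0$. Then (b) and Lemma~\ref{two} give $Bv=-w=B^tv$.
Proposition~\ref{sign}(ii), applied in each column, gives $v=0$, and hence
$w=0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{lower}
Let
$$d\mu=R(x,y)(1-x)^{\alpha_1}(1+x)^{\beta_1}(1-y)^{\alpha_2}(1+y)^{\beta_2}
\,dx\,dy$$
be a finite positive measure on $[-1,1]^2$, where $R$ is a nonzero real
rational function. If at least one of the four exponents is not in
$\frac12+\mathbb Z$, then
$$N_n(\mu)\ge\frac5{39}\,n^2-O(n^{3/2}).$$
\end{thm}

\begin{proof}
Reduce the exponents modulo $1$ to $[-\frac12,\frac12)$, and let $\mu_0$ be the
resulting product measure. After interchanging $x$ and $y$ if necessary,
$\omega_1$ is not of Chebyshev type. There are nonzero real polynomials $R_0$
and $R_1$ with $R_1\,d\mu=R_0\,d\mu_0$. Let $c$ be a bound for their degrees.

Take a formula of degree $n+c$ for $\mu$ with $N$ nodes. Let $J$ be the ideal
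of polynomials vanishing at the nodes, and put $I=R_0J$. If $g\in J$ and
$R_0g\in\Pi_n$, then
$$\int R_0g\,d\mu_0=\int R_1g\,d\mu=0 .$$
Thus \eqref{ideal} holds. If $(a+c,b+c)\in\Lambda_+$, then $R_0x^ay^b\in\cP_+$.
There are at least $|\Lambda_+|-2cn$ such monomials $x^ay^b$, and vanishing at
the nodes imposes at most $N$ conditions on their span. Therefore
$\dim U\ge|\Lambda_+|-2cn-N$. Since $\dim V=|\Lambda_+|-|\Lambda_-|$,
Proposition~\ref{third} gives
\begin{equation}\label{count}
N\ge\tfrac23|\Lambda_+|+\tfrac13|\Lambda_-|-O(n^{3/2}).
\end{equation}
For $\tau\le\sigma$,
\begin{equation}\label{areas}
|\Lambda_-|=\tfrac12\sigma^2+O(nq),\qquad
|\Lambda_+|=\sigma^2-\tfrac12(\sigma-\tau)^2+O(nq).
\end{equation}
Hence $N\ge\frac12\sigma^2+\frac23\sigma\tau-\frac13\tau^2-O(n^{3/2})$. With
$\sigma=6n/13$ and $\tau=n/13$ the main term is $5n^2/39$. Replacing $n+c$ by
$n$ changes it by $O(n)$.
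\end{proof}

\begin{rem}
The proof uses only that $J$ is an ideal of codimension at most $N$ on whose
elements the formula vanishes. The theorem therefore also covers formulas that
use $N$ values of $f$ and its partial derivatives, provided that at each node
the set of orders of differentiation is closed under decreasing either index.
\end{rem}

\section{Cubature for two variable Bernstein-Szeg\H{o} measures}

The construction in this section follows the pattern of the formulas of Morrow
and Patterson \cite{MP}. The nodes lie on horizontal lines, and two quadrature
rules with opposite errors are used on alternate lines. These rules are the
Clark measures \cite{Cl} of a Blaschke product.

\begin{lem}\label{clark}
Let $g$ be a real polynomial of degree at most $M$ with no zeros in $|z|\le1$.
Let $k>M$, $b(z)=z^kg(1/z)/g(z)$ and $\kappa=\pm1$. If $f$ is a polynomial in
$x=\frac12(z+1/z)$ of degree less than $2k-M$, then
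\begin{equation}\label{rule}
\sum_{b(z)=\kappa}\frac{f(x)}{|g(z)|^2\,|b'(z)|}
=\int_\T\frac{f}{|g|^2}+2\kappa\int_\T\frac{f\,z^k}{g^2}.
\end{equation}
The sum involves at most $k/2+1$ distinct values of $x$, all in $[-1,1]$.
\end{lem}

\begin{proof}
The function $b$ is a Blaschke product of degree $k$ with real coefficients.
The equation $b=\kappa$ thus has $k$ simple roots on the circle, placed
symmetrically about the real axis. This gives the last assertion.

On the circle the Poisson kernel
$$\frac{1-t^2}{|1-t\kappa b|^2}=1+\sum_{j\ge1}(t\kappa)^j(b^j+b^{-j})$$
tends weakly, as $t\to1^-$, to the measure with mass $1/|b'|$ at each of these
roots. We integrate it against $f/|g|^2$. The terms with $b^j$ and $b^{-j}$ give
the same integral, by the substitution $z\to1/z$. Moreover
$$\frac{f\,b^j}{|g|^2}=\frac{f\,z^{jk}g(1/z)^{j-1}}{g(z)^{j+1}} .$$
For $j\ge2$ this function is analytic in the closed disk and vanishes at $0$,
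because $jk-(j-1)M\ge2k-M>\deg f$. Only the terms shown in \eqref{rule} remain.
\end{proof}

\begin{thm}\label{dichotomy}
Let $\mu$ be given by \eqref{family}, with $h$ as in \eqref{h}. If all four
exponents lie in $\frac12+\mathbb Z$, then
$$N_n(\mu)=\frac{n^2}8+O(n)\qquad\text{and}\qquad N_n^+(\mu)=\frac{n^2}8+O(n).$$
Otherwise $N_n^+(\mu)\ge N_n(\mu)\ge\frac5{39}n^2-O(n^{3/2})$.
\end{thm}

\begin{proof}
Since $|h(z,y)|^2$ is a polynomial in $x$ and $y$, the last statement is a case
of Theorem~\ref{lower}. For the first, in view of \eqref{trivial}, we need only
construct positive formulas with $n^2/8+O(n)$ nodes in the square. Multiplying
the measure and the coefficients of a formula by a fixed nonnegative polynomial
lowers the degree of the formula by a fixed amount. We may therefore assume
that all four exponents equal $-\frac12$.

Let $n$ be large, $k=\lfloor(n+M)/2\rfloor+1$ and $f\in\Pi_n$. For fixed
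$y\in[-1,1]$ we apply Lemma~\ref{clark} with $g=h(\cdot,y)$. It gives a positive
rule $\mathcal Q_{y,\kappa}$, with at most $k/2+1$ nodes on the horizontal line
at height $y$, such that
$$\mathcal Q_{y,\kappa}(f)=G_0(y)+2\kappa G_1(y),\qquad
G_0(y)=\int_\T\frac{f}{|h|^2},\quad G_1(y)=\int_\T\frac{f\,z^k}{h^2}.$$
Here the means are taken in $z$. By \eqref{h}, the coefficients of $z^j$ in $1/h$
and in $1/h^2$ are polynomials in $y$ of degree at most $j$. It follows that
$G_1$ is a polynomial of degree at most $n-k$.

To describe $G_0$, consider the equation
$$h(z,y)\,\psi(1/z)+h(1/z,y)\,\psi(z)=1$$
for a real polynomial $\psi$ of degree at most $M$. It is a linear system of
size $M+1$ whose entries are polynomials in $y$. Its determinant does not vanish
on $[-1,1]$. Indeed, a solution of the homogeneous system has $\Re(\psi/h)=0$ on
the circle, so $\psi/h$ is a constant that is both imaginary and real. Let
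$\rho(y)$ be the square of this determinant. Then $\rho\psi$ is a polynomial in
$z$ and $y$. Let $c$ be a bound for the degrees in $y$ of $\rho$ and $\rho\psi$.
As $|h|^{-2}=2\Re(\psi/h)$ on the circle, we have $G_0=2\int_\T f\psi/h$. Hence
$\rho G_0$ is a polynomial of degree at most $n+c$.

Put $y=\frac12(\zeta+1/\zeta)$. By the Fej\'er-Riesz theorem
$\rho(y)=|\tilde g(\zeta)|^2$ for $|\zeta|=1$, where $\tilde g$ is a real
polynomial of degree at most $c$ with no zeros in the closed disk. Let
$l=\lfloor n/2\rfloor+c+1$ and
$\tilde b(\zeta)=\zeta^l\tilde g(1/\zeta)/\tilde g(\zeta)$. Since $n+c<2l-c$,
Lemma~\ref{clark} applies in the variable $y$ to $\rho\,(G_0+2\kappa G_1)$. On
averaging over $\kappa$ we find
$$\frac12\sum_{\kappa=\pm1}\ \sum_{\tilde b(\zeta)=\kappa}
\frac{\mathcal Q_{y,\kappa}(f)}{|\tilde b'(\zeta)|}
=\int_\T G_0+4\int_\T\frac{\rho\,G_1\,\zeta^l}{\tilde g^2},$$
with the means now taken in $\zeta$. The last term vanishes, because
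$\deg(\rho G_1)\le n-k+c<l$. The remaining term equals $\pi^{-2}\int f\,d\mu$.
Thus $\pi^2$ times the left side is a positive cubature formula of degree $n$.
It has at most $(l+2)(k/2+1)=n^2/8+O(n)$ nodes.
\end{proof}

\section{Examples}

\subsection{Example 1}
For Lebesgue measure on the square, Theorem~\ref{lower} gives
$$N_{2m-1}\ge\frac{20}{39}\,m^2-O(m^{3/2}).$$
Thus M\"oller's bound \eqref{moller} is attained for only finitely many $m$, and
it falls short by at least $m^2/78-O(m^{3/2})$ nodes. This remains true when
negative coefficients and nodes outside the square are allowed. We have not
tried to find the last degree in which the bound is attained.

More generally, the Gegenbauer weight $[(1-x^2)(1-y^2)]^{\lambda-1/2}$,
$\lambda>-\frac12$, has $N_n\sim n^2/8$ if and only if $\lambda$ is an integer.

\subsection{Example 2}
For $h(z,y)=1-2ayz+a^2z^2$ with $-1<a<1$ we have
$$|h(z,y)|^2=4a^2(x^2+y^2)-4a(1+a^2)xy+(1-a^2)^2 .$$
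The weight $\sqrt{1-x^2}\sqrt{1-y^2}/|h|^2$ is the first example of \cite{DGIX}.
By Theorem~\ref{dichotomy} it has positive formulas with $n^2/8+O(n)$ nodes. If
any one of its four exponents is moved away from $\frac12$ by a small amount,
then at least $5n^2/39-O(n^{3/2})$ nodes are needed. So the leading coefficient
of the minimal number of nodes does not depend continuously on the weight.

\subsection{Example 3}
For Lebesgue measure on the cube $[-1,1]^d$, the argument for \eqref{trivial}
gives a lower bound asymptotic to $(n/2)^d/d!$. This too can be improved by a
constant factor.

\begin{thm}
Let $d\ge2$. For all sufficiently large $n$, every cubature formula of degree
$n$ for Lebesgue measure on $[-1,1]^d$, with real nodes and real coefficients,
has at least $1.01\,(n/2)^d/d!$ nodes.
\end{thm}

\begin{proof}
The case $d=2$ is contained in Theorem~\ref{lower}. For $d\ge3$ write the
variables as $(x,y,t)$ with $t\in\R^{d-2}$, and let $\pi_\gamma(t)$ be the
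orthonormal product Legendre polynomials. Put
$$\theta=\frac1{6d},\qquad\sigma=\frac n{2+\theta},\qquad\tau=\theta\sigma .$$
For each multi-index with $|\gamma|\le\sigma-3q$, let $\cP_\pm^\gamma$ be the
spaces of Section 3 formed with $\sigma_\gamma=\sigma-|\gamma|$ in place of
$\sigma$. Set $\cP_\pm=\bigoplus_\gamma\cP_\pm^\gamma\,\pi_\gamma$, and let $I$ be
the ideal of the nodes.

Elements of $\cP_-$ have degree less than $\sigma$. Elements of $\cP_+$ have
degree less than $\sigma+\tau$, and they have degree less than $\sigma$ in
$(x,t)$ and in $(y,t)$. With these bounds in place of \eqref{degrees}, the proof
of Lemma~\ref{two} is unchanged. The operators $A$, $B$ and multiplication by
$x^2-1$ act separately for each $\gamma$. The proof of Proposition~\ref{third}
therefore gives $3\dim U\le\dim V+O(n^{d-1/2})$.

The expression for $|\Lambda_+|$ in \eqref{areas} remains a lower bound when
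$\tau>\sigma_\gamma$. As in \eqref{count}, the number of nodes thus satisfies
\begin{align*}
N&\ge\sum_\gamma\Big(\frac{\sigma_\gamma^2}2+\frac{2\sigma_\gamma\tau}3
-\frac{\tau^2}3\Big)-O(n^{d-1/2})\\
&=\frac{\sigma^d}{d!}\Big(1+\frac{2d\theta}3-\frac{d(d-1)\theta^2}3\Big)
-O(n^{d-1/2}).
\end{align*}
The last bracket is at least $119/108$, and $\sigma^d\ge e^{-1/12}(n/2)^d$. The
result follows since $\frac{119}{108}e^{-1/12}>1.013$.
\end{proof}

\end{document}
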